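\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\MUR}{MU_{\R}}
\newcommand{\MGL}{MGL}
\newcommand{\bv}{\bar{v}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{All threefold Toda brackets in motivic and Real bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a closed formula for every threefold Toda bracket, matric brackets included, in the \(2\)-complete homotopy of the motivic bordism spectrum \(MGL\) over \(\mathbb R\) and of the Real bordism spectrum \(MU_{\mathbb R}\). In particular, the transchromatic brackets that Beaudry, Hill, Shi and Zeng found modulo higher Adams filtration hold exactly, with the same indeterminacy in both settings. We also find height-raising brackets whose entries do not involve \(\rho\). As an application, we give generators and relations for the homotopy module of every quotient of either spectrum by a set of standard generators.
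\end{abstract}
\maketitle

\section{Introduction}
The link between complex bordism and formal groups sorts stable homotopy theory by height. Complex conjugation refines \(MU\) to the Real bordism spectrum \(\MUR\), whose homotopy ring was computed by Hu--Kriz \cite{HuKriz} and whose norms drive the work of Hill--Hopkins--Ravenel on the Kervaire invariant \cite{HHR}. Its counterpart in motivic homotopy over \(\R\) is \(\MGL\), and the \(2\)-complete homotopy ring of this spectrum is also known \cite{Hill, Kylling}.

To pass from these rings to their modules, one needs Toda brackets. Threefold brackets of matrices give the hidden extensions in the cofiber of a map of free modules, and they give the first obstruction to realizing a module \cite{Sagave}. In this paper we compute all of them. Both spectra are completed at \(2\) throughout.

The ring \(\pi_{\ast,\ast}\MGL\) is generated over the completed Lazard ring by \(\rho\) and by classes \(\bv_n(b)=\bv_n\tau^{2^{n+1}b}\). For \(k=2^n(1+2b)\), write
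\[
\bv(k)=\bv_n(b)\quad\text{and}\quad m(k)=m_n=2^{n+1}-1,
\]
so that \(\rho^{m(k)}\bv(k)=0\). Beaudry--Hill--Shi--Zeng \cite{BHSZ} discovered that the brackets built from these relations raise chromatic height. They computed the Massey products \(\langle\rho^r\bv(k),\rho^s,\rho^t\bv(\ell)\rangle\) on the Adams \(E_2\)-page, and deduced that
\[
\rho^{2^{n+j+2}-2^{n+1}}\bv_{n+j+1}\in\langle\bv_n(2^j-1),\rho^{2^{n+1}-1},\bv_n\rangle \mod I^2,
\]
where \(I\) is the kernel of the map to \(\pi_{\ast,\ast}H\F_2\). They also found the motivic indeterminacy, and they removed the error term after multiplying by a sufficiently large power of \(\rho\). Our first result is that there is never an error term.

\begin{theorem*}
Suppose that \(m(k)\geq m(\ell)\), \(r+s\geq m(k)\) and \(s+t\geq m(\ell)\). Then
\[
\rho^{r+s+t+m(k+\ell)-m(k)-m(\ell)}\bv(k+\ell)\in\langle\rho^r\bv(k),\rho^s,\rho^t\bv(\ell)\rangle
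\]
in \(\pi_{\ast,\ast}\MGL\).
\end{theorem*}

This is Theorem~\ref{thm:exact}. Our main result, Theorem~\ref{thm:main}, allows arbitrary entries. To state it, we write classes as combinations of monomials, treating \(\bv_0\) as a variable distinct from \(2\).

\begin{theorem*}
Let \(X\), \(Y\), \(Z\) be homogeneous matrices over \(\pi_{\ast,\ast}\MGL\) with \(XY=0\) and \(YZ=0\). Write them in terms of monomials, so that \(XY=(2-\bv_0)U\) and \(YZ=(2-\bv_0)V\). Then \(\langle X,Y,Z\rangle\) contains
\begin{multline*}
\theta(X,Y,Z)+\theta(\bv_0,U,Z)+\theta(X,\bv_0,V)-\theta(\bv_0,X,V)\\
+\phi(X)V+\eta\Big(\iota(X,Y,Z)+U\tbinom{Z}{2}\Big).
\end{multline*}
\end{theorem*}

The functions \(\theta\) and \(\phi\) are multilinear and are given on monomials by the formulas of Definition~\ref{def:theta}, while \(\iota\) counts inversions in a permutation. For brackets of single elements only the first term survives, and it is a sum of multiples of the classes in the first theorem (Corollary~\ref{cor:elements}). For matrices there is a second way to raise the height, in which \(\rho\) does not occur among the entries.

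\begin{corollary*}
For \(1\leq i<n\), we have
\[
\rho\,\bv_{n+1}\bv_i(2^{n-i})\in\left\langle
\begin{pmatrix}\bv_i&-\bv_n\end{pmatrix},
\begin{pmatrix}\bv_n&-\bv_n(1)\\ \bv_i&-\bv_i(2^{n-i})\end{pmatrix},
\begin{pmatrix}\bv_n(1)\\ \bv_n\end{pmatrix}\right\rangle,
\]
and this bracket does not contain zero.
\end{corollary*}

In \cite{BHSZ}, the brackets were used to find the hidden extensions in the motivic Morava \(K\)-theories, whose homotopy is so sparse that the error term acts trivially. Exact values let us treat every quotient. For other aspects of such quotients, see \cite{BHLSZ, QZ}.

\begin{theorem*}
For any set \(S\) of non-negative integers, the \(\pi_{\ast,\ast}\MGL\)-module \(\pi_{\ast,\ast}\big(\MGL/(\bv_i: i\in S)\big)\) is generated by classes \(y_a\), one for each sum \(a\) of distinct powers \(2^i\) with \(i\in S\). A complete set of relations is
\[
\bv_iy_a=0,\qquad \rho^{m(k)-q}\bv(k)\,y_{a+2^i}=\rho^{m(k+2^i)-q}\bv(k+2^i)\,y_a,
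\]
where \(i\in S\) does not occur in \(a\), \(k\geq1\), and \(q=\min(m(k),m_i)\).
\end{theorem*}

All of these results hold for \(\MUR\) as well, with \(a_\sigma\) in place of \(\rho\) and with negative \(k\) and \(\ell\) allowed. The equivariant indeterminacy, which was left open in \cite{BHSZ}, agrees with the motivic one. We do not treat brackets of length four or more.

The proofs use the known homotopy rings and the multiplication on the cofibers of the powers of \(\rho\), and no spectral sequence. Reading off brackets from the failure of chosen homotopies to be associative is the method of universal Toda brackets, due to Baues--Dreckmann \cite{BD} and, for ring spectra, Sagave \cite{Sagave}. The term \(\iota\) is the contribution of the sphere spectrum, which goes back to Igusa \cite{Igusa}. The part played by cup-one squares follows Toda \cite{Toda} and parallels Strickland's obstruction to commutativity for quotients of \(MU\) \cite{Strickland}.

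\section{Exact transchromatic brackets in \texorpdfstring{\(\pi_{\ast,\ast}\MGL\)}{MGL}}

\subsection{The homotopy of \texorpdfstring{\(\MGL\) and \(\MUR\)}{MGL and MUR}}
We use motivic names in both settings. Thus \(\pi_{(s,w)}\MUR\) means \(\pi^{C_2}_{(s-w)+w\sigma}\MUR\), and \(\rho=a_\sigma\). A class in \(\pi_{(s,w)}\) has \emph{stem} \(s\), \emph{coweight} \(s-w\) and \emph{degree} \(s-2w\). Write the completed Lazard ring as
\[
L=\Z_2[\bv_1,\bv_2,\dots][\bar r_j: j\neq 2^n-1],
\]
where \(\bv_0=2\) and the \(I_n=(\bv_0,\dots,\bv_{n-1})\) are the invariant prime ideals. With \(|\rho|=(-1,-1)\) and \(|\tau|=(0,-1)\), put
\[
A=L[\rho,\tau^{\pm1}]/(\rho^{m_n}\bv_n: n\geq0).
\]
For a non-zero integer \(k\) of \(2\)-adic valuation \(\nu_2(k)=n\), let \(\bv(k)=\bv_n\tau^{k-2^n}\) and \(m(k)=m_n\). Any term containing \(\bv(0)\) is read as zero.

\begin{theorem}[{\cite{HuKriz}, \cite[Appendix]{GM}, \cite{Hill, Kylling}}]\label{thm:ring}
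The ring \(R=\pi_{\ast,\ast}\MUR\) is the subring of \(A\) generated by \(L\), \(\rho\) and the \(\bv(k)\). Reduction modulo \(\rho\) is the restriction to the underlying homotopy \(L[\tau^{\pm1}]\). Betti realization identifies \(\pi_{\ast,\ast}\MGL\) with the subring generated by \(L\), \(\rho\) and the \(\bv(k)\) with \(k>0\).
\end{theorem}

This is usually stated for the Brown--Peterson summands, over which our rings are polynomial on the \(\bar r_j\). See \cite[Sections 1 and 2.1]{BHSZ} for a summary, including the effect of realization.

\begin{definition}
A \emph{word} is a formal commutative product of the symbols \(\bv_0,\bv_1,\dots\) and \(\bar r_j\). Its \emph{height} is the least \(n\) for which \(\bv_n\) occurs, or \(\infty\) if there is none. A \emph{monomial} is a formal product \(x=\rho^e\tau^fw\), where \(w\) is a word of height \(h\), \(e\geq0\), and \(2^{h+1}\) divides \(f\). If \(h=\infty\), the last condition means \(f=0\). We write \(h(x)=h\), and we call \(x\) \emph{null} if \(e\geq m_h\).
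\end{definition}

The monomials form a commutative monoid. By Theorem~\ref{thm:ring}, they generate \(R\) as a \(\Z_2\)-module, subject only to \(2x=\bv_0x\) and to the vanishing of the null ones. Those of finite height span the \(\rho\)-power torsion. Each of these is uniquely \(\rho^e\bv(k)w\) with \(\nu_2(k)=h(x)\) and \(w\) a word.

\begin{lemma}\label{lem:sparse}
\begin{enumerate}
\item Realization is an isomorphism in non-negative degrees.
\item Multiplication by \(\rho\) is injective in odd stems.
\item There is no \(\rho\)-power torsion in negative stems. In stem \(0\) and coweight \(k\), the \(\rho\)-power torsion is \(\Z_2\cdot2\tau^k\) if \(k\) is even, and is divisible by \(\rho\) if \(k\) is odd.
\item A monomial of infinite height, stem \(s\) and coweight \(k\) has \(k\geq0\) and \(e=2k-s\).
\item Let \(2^n\) divide \(K\). Suppose that \(z\neq0\) has stem \(m_n-1\) and coweight \(K-1\), is \(\rho\)-power torsion, and vanishes modulo \(\rho\). Then \(n<\nu_2(K)<\infty\) and \(z=\rho^{m(K)-m_n}\bv(K)\).
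\end{enumerate}
\end{lemma}
\begin{proof}
If \(|w|=(2i,i)\), then \(\rho^e\tau^fw\) has stem \(2i-e\), coweight \(i+f\) and degree \(e+2f\). This gives (4). For a non-null monomial of finite height \(h\), we have
\[
e\leq2^{h+1}-2\quad\text{and}\quad i\geq2^h-1.
\]
If \(f<0\), then \(f\leq-2^{h+1}\) and the degree is negative, which gives (1). Part (2) holds because every \(m_h\) is odd. The stem is non-negative, and it is zero only if both inequalities are equalities. In that case either \(w\) is a power of \(\bv_0\) and the coweight is even, or \(w=\bv_h\), \(e>0\) and the coweight is odd. This gives (3).

For a monomial occurring in \(z\), we have \(0<e/2<2^h\) and
\[
i+1=2^n+e/2\equiv K\pmod{2^{h+1}}.
\]
If \(h\leq n\), then \(2^h\) divides \(e/2\), which is impossible. So \(h>n\), and \(i+1\) is a multiple of \(2^n\) with \(2^h\leq i+1<2^h+2^n\). Hence \(i+1=2^h\), so that \(w=\bv_h\) and \(\nu_2(K)=h\).
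\end{proof}

The following extends the motivic computation of the indeterminacy in \cite{BHSZ}.

\begin{proposition}\label{prop:indet}
Suppose that \(m(k)\geq m(\ell)\), \(r+s\geq m(k)\) and \(s+t\geq m(\ell)\). The indeterminacy of \(\langle\rho^r\bv(k),\rho^s,\rho^t\bv(\ell)\rangle\) is \(\Z_2\cdot2\tau^k\bv(\ell)\) if \(k\) is even, \(t=0\) and \(r+s=m(k)\). It is zero otherwise.
\end{proposition}
\begin{proof}
The two null-homotopies can be changed by classes of stem \(m(k)-r-s\) and coweight \(k\), and of stem \(m(\ell)-s-t\) and coweight \(\ell\). If one of these groups has stem \(0\) and odd coweight, then \(s\leq1\). So by parts (3) and (4) of Lemma~\ref{lem:sparse}, the groups are spanned by multiples of \(\rho^s\), which contribute nothing, together with \(2\tau^k\) or \(2\tau^\ell\) when the stem is \(0\) and the coweight is even.

The class \(2\tau^k\) contributes exactly when \(t=0\). The class \(2\tau^\ell\) contributes only when \(r=0\). In that case \(s=m(k)=m(\ell)\) and \(t=0\), and the two contributions agree.
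\end{proof}

\subsection{Representatives and paths}
The periodic forms of \(\MGL\) and \(\MUR\) are Thom spectra, and so they are graded \(E_\infty\)-rings (see \cite[Section 16]{BH} and \cite[Section 2.1]{QZ}). Taking fixed points gives a graded \(E_\infty\)-ring \(\Gamma\) with
\[
\pi_d\Gamma(w)=\pi_{(d+2w,w)}\MUR,
\]
and brackets can be computed in graded \(\Gamma\)-modules. By Lemma~\ref{lem:sparse}(1), the motivic analogue of \(\Gamma\) is its connective cover. Every choice that we make in non-negative degrees therefore lifts uniquely to \(\MGL\). We argue in \(\Gamma\), and the motivic statements follow by using only the monomials with \(f\geq0\).

For a \(\Gamma\)-module \(N\), let \(\Pi(N)\) be the disjoint union of the fundamental groupoids of the spaces \(\mathrm{Map}(S^d,N(w))\). Its objects represent classes in \(\pi_\ast N\). Two paths \(p,p'\) with the same ends have a difference \(p-p'\in\pi_{d+1}N\). The bracket \(\langle X,Y,Z\rangle\) is the set of differences \(pZ-Xp'\), where \(p\) and \(p'\) are null-homotopies of \(XY\) and \(YZ\).

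If \(N\) is a commutative algebra, then \(\Pi(N)\) is monoidal. Fix a path from the twist map of \(S^4\wedge S^1\) to the identity. This makes the objects of degree divisible by \(4\) central. The resulting braiding among these objects is a symmetry, because the twist of \(\R^4\oplus\R^4\) lifts to an involution in \(\mathrm{Spin}(8)\). We call them \emph{central objects}. Module maps, and homotopies between them, are linear on both sides for central objects of \(\Pi(\Gamma)\). Every monomial with \(e=0\) has degree divisible by \(4\).

We fix an object representing \(\rho\), and we never permute two copies of it. Multiplying two paths by an object of \(\Pi(\Gamma)\) multiplies their difference by its class. No signs arise here, since the odd degree classes of \(R\) have order \(2\).

\subsection{The cofibers of the powers of \texorpdfstring{\(\rho\)}{rho}}
Replacing \(\MUR\) by \(F(S(m\sigma)_+,\MUR)\) makes the cofiber \(\Gamma/\rho^m\) a commutative \(\Gamma\)-algebra. We have \(\pi_\ast(\Gamma/\rho)=L[\tau^{\pm1}]\), so the homotopy of \(\Gamma/\rho^m\) lies in stems at least \(1-m\). The boundary map
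\[
\partial_m\colon\Gamma/\rho^m\to\Sigma^{m+1}\Gamma
\]
raises the stem by \(m-1\) and lowers the coweight by \(1\).

For \(m'>m\) there is an algebra map \(\Gamma/\rho^{m'}\to\Gamma/\rho^m\). We omit these restrictions, and the unit maps, from the notation. By the octahedral axiom, \(\partial_m=\rho^{m'-m}\partial_{m'}\) on \(\pi_\ast(\Gamma/\rho^{m'})\). Moreover, the fiber of the restriction is a shift of \(\Gamma/\rho^{m'-m}\), on which \(\partial_{m'}\) is \(\pm\partial_{m'-m}\).

Modulo \(\rho\), the map \(\rho^m\partial_m\) has two null-homotopies: the canonical one, and the one coming from \(\rho\simeq0\). Their difference is a module map \(\Gamma/\rho^m\to\Gamma/\rho\) sending \(1\) to \(\pm1\). For \(m>1\), such a map is determined by the image of \(1\), since \(\Gamma/\rho\) has no negative stems. We choose the sign of \(\partial_m\) so that
\begin{equation}\label{eq:sign}
\text{this difference is the restriction map, for all }m>1.
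\end{equation}

\begin{lemma}\label{lem:boundary}
For \(\alpha,\beta\in\pi_\ast(\Gamma/\rho^m)\), we have \(\partial_m(\alpha\beta)\in\pm\langle\partial_m\alpha,\rho^m,\partial_m\beta\rangle\).
\end{lemma}
\begin{proof}
The module map \(\partial_m(\alpha\cdot-)\) extends \(\partial_m\alpha\) over the cone on \(\rho^m\), and \(\beta\) is a coextension of \(\partial_m\beta\). Their composite lies in the bracket by definition.
\end{proof}

Put
\[
B_n=\Gamma/\rho^{m_n}\quad\text{and}\quad C_n=\Gamma/\rho^{2m_n}.
\]
Since \(m_{n+1}=2m_n+1\), we have algebra maps \(B_{n+1}\to C_n\to B_n\). Choose \(u_n\in\pi_\ast B_n\) with \(\partial_{m_n}u_n=\bv_n\). Its restriction to \(B_0\) is \(a\tau^{2^n}\) for some \(a\in\Z_2\). For \(n=0\), exactness shows that \(a\) is a unit. For \(n\geq1\), adding a multiple of \(2\tau^{2^n}\in R\) makes \(a\) equal to \(0\) or \(1\), and \(a=0\) would give \(\rho^{m_n-1}\bv_n=0\). So for \(n\geq1\) we take \(a=1\).

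For \(n\geq1\), call a class in \(\pi_\ast B_n\) a \emph{top class} if it vanishes in \(C_{n-1}\). Top classes come from a shift of \(\Gamma/\rho\), so they are killed by \(\rho\). Every element of \(R\) killed by \(\rho\) is the boundary of a top class.

\begin{lemma}\label{lem:top}
Let \(n\geq1\) and \(m=m_n\), and let \(\gamma\in\pi_\ast B_n\) be a class in the bidegree of \(u_{n+1}\), with restriction \(a\tau^{2^{n+1}}\) to \(B_0\). If the reduction of \(\partial_m\gamma\) modulo \(\rho\) is divisible by \(2\) in \(L[\tau^{\pm1}]\), then \(\gamma-au_{n+1}\) is a top class. In particular, \(u_n^2=u_{n+1}\) in \(\pi_\ast C_{n-1}\).
\end{lemma}
\begin{proof}
Since \(\partial_mu_{n+1}=\rho^{m+1}\bv_{n+1}\), we may assume that \(a=0\). The classes in \(2\tau^{2^n}L\) are killed by \(\rho\), so after subtracting a top class we may also assume that \(\partial_m\gamma\) vanishes modulo \(\rho\). By Lemma~\ref{lem:sparse}(5), it is then \(0\) or \(\rho^{m+1}\bv_{n+1}\). As \(\gamma\) vanishes in \(B_0\), its boundary is killed by \(\rho^{m-1}\), while \(\rho^{2m}\bv_{n+1}\neq0\). Thus \(\partial_m\gamma=0\), and \(\gamma\) comes from a class in \(R\) which vanishes modulo \(\rho\). By parts (3) and (4) of Lemma~\ref{lem:sparse}, this class is divisible by \(\rho^{2^{n+2}}\). Hence \(\gamma=0\).

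By Lemma~\ref{lem:boundary}, the reduction of \(\partial_m(u_n^2)\) lies in the bracket \(\langle\bv_n,0,\bv_n\rangle=\Z_2\cdot\bv_n\tau^{2^n}\) of \(B_0\). Only the even multiples of \(\bv_n\tau^{2^n}\) come from \(R\), so the first part applies to \(u_n^2\).
\end{proof}

The class \(u_{n+1}\) is a unit in \(\pi_\ast C_n\). Indeed, multiplication by it is an underlying equivalence of the cofree spectrum \(F(S(2m_n\sigma)_+,\MUR)\), because the sphere is connected. For \(f\) divisible by \(2^{n+1}\), we write
\[
\tau^f=u_{n+1}^{f/2^{n+1}}\in\pi_\ast C_n.
\]
By Lemma~\ref{lem:top}, this is compatible with restriction. Define a module map
\[
T_n=\partial_{m_n}(u_n\cdot-)\colon B_n\to\Gamma,
\]
and represent \(\bv_n\) by the object \(T_n(1)\).

\begin{lemma}\label{lem:G}
The module maps \(C_n\to B_n\) given by \(\alpha\mapsto T_n(\alpha)\) and \(\alpha\mapsto\bv_n\alpha\) are homotopic relative to \(\Gamma\). Moreover, \(T_n(\tau^f)=\bv(f+2^n)\), and
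\begin{equation}\label{eq:dtau}
\partial_q(\tau^K)=\rho^{m(K)-q}\bv(K)\quad\text{for }0<q<m(K).
\end{equation}
\end{lemma}
\begin{proof}
Both maps are defined on \(B_n\) and agree on \(\Gamma\), so there they differ by a class \(\delta\in\pi_\ast B_n\) on the top cell. The map \(C_n\to B_n\) is \(\rho^{m_n}\) on top cells, so on \(C_n\) they differ by \(\rho^{m_n}\delta=0\).

It follows that \(T_n(\tau^f)\) and \(\bv(f+2^n)\) agree modulo \(\rho\). Both are \(\rho\)-power torsion, so they are equal by Lemma~\ref{lem:sparse}(5). Finally, if \(\nu_2(K)=n\), then \(\tau^K\) is the restriction of \(u_n\tau^{K-2^n}\in\pi_\ast B_n\), whose boundary is \(\bv(K)\).
\end{proof}

We fix such a homotopy \(G_n\colon T_n(\alpha)\to\bv_n\alpha\).

\subsection{Identifying the brackets}
The canonical null-homotopy of \(\rho^{m_n}\partial_{m_n}\) gives paths
\[
\epsilon\colon\rho^{m_n}T_n(\alpha)\to0,
\]
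which are natural and \(\Gamma\)-linear in \(\alpha\in\Pi(B_n)\). Suppose that \(\alpha\) represents \(\tau^fw\) for a word \(w\). Given a product of \(T_n(\alpha)\), other central objects, and at least \(m_n\) copies of \(\rho\), we can move \(T_n(\alpha)\) behind \(m_n\) consecutive copies of \(\rho\) and apply \(\epsilon\). We call this the null-homotopy \emph{supplied by} \(T_n(\alpha)\).

It does not depend on which copies are used. By linearity, it suffices to check this for \(\rho^{m_n+1}T_n(\tau^f)\), where the difference has stem \(-1\). By Lemma~\ref{lem:sparse}(3), we may invert \(\rho\). Then \(\epsilon\) is \(\rho^{m_n}\) times a null-homotopy of \(T_n(\tau^f)\), and this null-homotopy induces both paths.

From now on we represent \(\bv(f+2^n)\) by an object \(T_n(\tau^f)\).

\begin{proposition}\label{prop:D}
Suppose that \(m(k)\geq m(\ell)\). Let \(D\) be the null-homotopy of \(\rho^{m(k)}\bv(k)\bv(\ell)\) supplied by \(\bv(k)\), minus the one supplied by \(\bv(\ell)\). Then
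\[
D=\rho^{m(k+\ell)-m(\ell)}\bv(k+\ell).
\]
\end{proposition}
\begin{proof}
Put \(n=\nu_2(\ell)\), \(m=m_n\) and \(K=k+\ell\). The class \(D\) has stem \(m-1\) and coweight \(K-1\). If two factors of a product are null-homotopic, then the two induced null-homotopies of the product agree. After inverting \(\rho\), this applies to \(\bv(k)\) and \(\bv(\ell)\), so \(D\) is \(\rho\)-power torsion.

To reduce \(D\) modulo \(\rho\), we compare both paths with the one coming from \(\rho\simeq0\). Suppose that \(m(k)>m\). The first path differs from it by \(\tau^k\bv(\ell)\), by \eqref{eq:sign}. The second leaves a copy of \(\rho\) unused, so it does not differ from it at all. Thus \(D\) and \(\bv(K)\) agree modulo \(\rho\), and they are equal by Lemma~\ref{lem:sparse}(5).

Now suppose that \(m(k)=m\). For \(n\geq1\), the reduction of \(D\) is \(\tau^k\bv(\ell)-\bv(k)\tau^\ell=0\). For \(n=0\) it also vanishes, since no odd power of \(\tau\) occurs in \(R\). So \(D\) is \(0\) or \(\rho^{m(K)-m}\bv(K)\). It lies in \(\langle\bv(k),\rho^m,\bv(\ell)\rangle\), and by Lemma~\ref{lem:boundary}, so does
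\[
D'=\pm\partial_m\big(u_n^2\tau^{K-2^{n+1}}\big).
\]
For \(n=0\), the indeterminacy is zero and \(D'\) is a unit multiple of \(\partial_1(\tau^K)\), so \eqref{eq:dtau} gives the result. For \(n\geq1\), the indeterminacy is killed by \(\rho\), so Lemma~\ref{lem:top} gives
\[
\rho D=\rho D'=\partial_{m-1}(\tau^K)=\rho^{m(K)-m+1}\bv(K).
\]
This is non-zero unless \(K=0\), and the result follows.
\end{proof}

\begin{theorem}\label{thm:exact}
Suppose that \(m(k)\geq m(\ell)\), \(r+s\geq m(k)\) and \(s+t\geq m(\ell)\). In the homotopy of \(\MUR\), and in that of \(\MGL\) when \(k,\ell>0\), we have
\[
\rho^{r+s+t+m(k+\ell)-m(k)-m(\ell)}\bv(k+\ell)\in\langle\rho^r\bv(k),\rho^s,\rho^t\bv(\ell)\rangle,
\]
with the indeterminacy given in Proposition~\ref{prop:indet}.
\end{theorem}
\begin{proof}
The null-homotopies supplied by \(\bv(k)\) and \(\bv(\ell)\) give the element \(\rho^{r+s+t-m(k)}D\).
\end{proof}

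\section{All threefold brackets}

\subsection{The formula}
Let \(\Lambda\) be the \(\Z_2\)-algebra of the monoid of monomials, modulo the null monomials. The element \(\xi=2-\bv_0\) is not a zero divisor in \(\Lambda\), and \(R=\Lambda/\xi\). The topological Hopf map is \(\eta=\rho\bv_1\). We write \(\chi(P)\) for \(1\) if the statement \(P\) holds and for \(0\) otherwise.

\begin{definition}\label{def:theta}
For monomials \(x=\rho^a\bv(k)w\) and \(y=\rho^b\bv(\ell)w'\), of heights \(\nu_2(k)\) and \(\nu_2(\ell)\), put
\[
x\ast y=\rho^{a+b+m(k+\ell)-m(k)-m(\ell)}\bv(k+\ell)\,ww'.
\]
This is only used when the exponent is non-negative. If \(h(x)=h(y)=n\) with \(1\leq n<\infty\), and the exponent of \(\tau\) in \(y\) is an odd multiple of \(2^{n+1}\), put
\[
c(x,y)=\rho\,\bv_{n+1}\,xy/\bv_n^2\in A.
\]
For all other pairs of monomials, put \(c(x,y)=0\). For non-null monomials, define elements of \(R\) by
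\begin{align*}
\theta(x,y,z)={}&\chi\big(h(x)\leq h(y)\big)\,x\,c(y,z)+\chi\big(h(z)<h(y)\big)\,c(x,y)\,z\\
&+\chi\big(xy\text{ is null and }h(z)<h(xy)\big)\,(xy)\ast z\\
&-\chi\big(yz\text{ is null and }h(x)\leq h(yz)\big)\,(yz)\ast x,\\
\phi(x)={}&\chi\big(h(x)=0\big)\,\bv_0\ast x.
\end{align*}
Extend these multilinearly to \(\Lambda\). For matrices, apply \(\phi\) to each entry, and put \(\theta(X,Y,Z)_{il}=\sum_{j,k}\theta(X_{ij},Y_{jk},Z_{kl})\). A scalar stands for a scalar matrix.
\end{definition}

\begin{definition}
Order the monomials lexicographically by their exponents. Suppose that \(X\), \(Y\), \(Z\) are matrices over \(\Lambda\) whose coefficients are natural numbers. Regard each entry as an ordered list of monomials with repetitions, and each row of \(X\) as the concatenation of its entries. A term of \((XYZ)_{il}\) consists of indices \(j,k\) and members \(x\), \(y\), \(z\) of the lists \(X_{ij}\), \(Y_{jk}\), \(Z_{kl}\).

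The coefficient of a non-null monomial \(p\) in \(\iota(X,Y,Z)_{il}\) is the number of ordered pairs of terms with \(xyz=x'y'z'=p\) such that \(x\) comes strictly after \(x'\) in its row, while \((k,xy)<(k',x'y')\) lexicographically. This number is an integer-valued polynomial in the coefficients of the matrices, and we use the same polynomial for coefficients in \(\Z_2\). Finally, \(\binom Z2\) is obtained from \(Z\) by replacing each coefficient \(a\) by \(\binom a2\).
\end{definition}

\begin{theorem}\label{thm:main}
Let \(X\), \(Y\), \(Z\) be homogeneous matrices over \(\pi_{\ast,\ast}\MGL\) or \(\pi_{\ast,\ast}\MUR\) with \(XY=0\) and \(YZ=0\). Lift them to homogeneous matrices over \(\Lambda\), and write \(XY=\xi U\) and \(YZ=\xi V\). Then \(\langle X,Y,Z\rangle\) contains
\begin{multline*}
\theta(X,Y,Z)+\theta(\bv_0,U,Z)+\theta(X,\bv_0,V)-\theta(\bv_0,X,V)\\
+\phi(X)V+\eta\Big(\iota(X,Y,Z)+U\tbinom{Z}{2}\Big).
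\end{multline*}
\end{theorem}

The bracket is a coset of the group of matrices \(XP+P'Z\), so this determines it. For the proof, we choose a representative for each monomial and a path for each product, and we measure how far these paths are from being associative.

\subsection{Multiplying representatives}
Let \(P_n\) be the monoid of all formal products \(\tau^fw\), where \(2^{n+1}\) divides \(f\) and \(w\) is any word. Choose objects representing the \(\bar r_j\) and the unit \(u_{n+1}\). Multiplying the generators in a fixed order gives a monoidal functor
\[
P_n\to\Pi(C_n),\qquad x\mapsto[x].
\]
The path \([x][y]\cong[xy]\) shuffles the factors by the symmetry, and it never exchanges two copies of the same generator. A choice of path \(u_{n+2}\simeq u_{n+1}^2\) in \(\Pi(C_n)\) identifies the functors for \(n+1\) and \(n\) monoidally on \(P_{n+1}\). We omit these identifications from the notation.

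Consider first the monomials with \(e=0\). If \(x\) has height \(n\), write \(x=\bv_nx'\) with \(x'\in P_n\), and put
\[
s(x)=T_n[x']\in\Pi(\Gamma).
\]
This represents \(x\), by Lemma~\ref{lem:G}, and \(G_n\) gives a path \(g_x\colon s(x)\to[x]\) in \(\Pi(B_n)\). For infinite height, take \(B_\infty=C_\infty=\Gamma\) and \(x'=x\), and let \(T_\infty\) and \(g_x\) be identities.

Define \(\mu_{x,y}\colon s(x)s(y)\to s(xy)\) to be
\begin{align*}
&T_n[x']\,s(y)\cong T_n\big([x']s(y)\big)\xrightarrow{g_y}T_n[x'y]&&\text{if }n=h(x)\leq h(y),\\
&s(x)\,T_n[y']\cong T_n\big(s(x)[y']\big)\xrightarrow{g_x}T_n[xy']&&\text{if }n=h(y)<h(x).
\end{align*}
We say that the first factor of least height \emph{absorbs} the other. Let \(\kappa(x,y)\in R\) be the difference between \(\mu_{x,y}\) and the composite of the symmetry with \(\mu_{y,x}\).

For general monomials, put \(s(\rho^ex)=\rho^es(x)\), and extend \(\mu\) by moving the central objects past the copies of \(\rho\). If \(p=\rho^ex\) is null, let \(\epsilon_p\) be the null-homotopy of \(s(p)\) supplied by \(s(x)\).

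\begin{lemma}\label{lem:null}
If \(p\) is a null monomial and \(y\) is any monomial, then
\begin{align*}
\epsilon_p\,s(y)-\epsilon_{py}\mu_{p,y}&=\chi\big(h(y)<h(p)\big)\,p\ast y,\\
s(y)\,\epsilon_p-\epsilon_{yp}\mu_{y,p}&=\chi\big(h(y)\leq h(p)\big)\,p\ast y.
\end{align*}
Moreover, \(\rho^{m_n}\kappa(\bv_n,\bv_n)=\rho^{m_n+1}\bv_{n+1}\), and \(\kappa(\bv_0,x)=\phi(x)\).
\end{lemma}
\begin{proof}
Since \(\epsilon\) is natural and linear, its composite with \(\mu\) is the null-homotopy supplied by the absorbing factor. So each displayed difference vanishes when \(p\) absorbs \(y\). Otherwise, it is the null-homotopy supplied by \(p\) minus the one supplied by \(y\). The words and the extra copies of \(\rho\) factor out, and Proposition~\ref{prop:D} gives \(p\ast y\).

In the same way, if \(x\) and \(y\) have least height \(n\), then \(\rho^{m_n}\kappa(x,y)\) compares the null-homotopies supplied by the absorbing factors for \(\mu_{x,y}\) and \(\mu_{y,x}\). It is therefore \(\rho^{m_n}(x\ast y)\) if the heights are equal, and zero if they are not. This gives the last two claims, since \(\kappa(\bv_0,x)\) lies in an odd stem, where \(\rho\) acts injectively.
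\end{proof}

The next lemma is the source of the new height-raising brackets.

\begin{lemma}\label{lem:c}
Let \(x\) and \(y\) be monomials with \(e=0\), of least height \(n\). In \(\pi_\ast B_n\), the two paths \(g_{xy}\mu_{x,y}\) and \(g_xg_y\) from \(s(x)s(y)\) to \([xy]\) differ by \(c(x,y)\).
\end{lemma}
\begin{proof}
If \(h(x)<h(y)\), then \(g_y\) is already a path in \(\Pi(C_n)\), where \(G_n\) is natural and linear. So the two paths agree. The case \(h(y)<h(x)\) is the same, once we note that \(x\) does not involve \(\bv_n\), so that the shuffle \([x]\bv_n\cong\bv_n[x]\) is the symmetry. If \(n=\infty\) there is nothing to prove, and if \(n=0\) the difference lies in an odd homotopy group of \(B_0\), which is zero.

Now let both heights be \(n\), with \(1\leq n<\infty\), and put \(m=m_n\). The two paths are the values at \((\alpha,\beta)=([x'],[y'])\) of the homotopies
\[
T_n(\alpha)T_n(\beta)\cong T_n\big(\alpha T_n(\beta)\big)\xrightarrow{G_n}T_n(\alpha\bv_n\beta)\xrightarrow{G_n}\bv_n\alpha\bv_n\beta
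\]
and \(G_n(\alpha)G_n(\beta)\). Their difference is a module map \(\delta\colon\Sigma C_n\wedge_\Gamma C_n\to B_n\). It vanishes on \(C_n\wedge_\Gamma\Gamma\), since \(G_n\) is a linear homotopy relative to \(\Gamma\). Hence
\[
\delta(\alpha,\beta)=\big(\gamma\alpha+\gamma'\partial_{2m}\alpha\big)\,\partial_{2m}\beta
\]
for some \(\gamma,\gamma'\in\pi_\ast B_n\). The map \(\delta\) raises the stem by \(2m-1\) and the coweight by \(m\). So \(\gamma\) has the bidegree of \(u_{n+1}\), while \(\gamma'\) has stem \(1-2m\) and is therefore zero.

To find \(\gamma\), we use the symmetry. Take \(x=\bv_n\) and \(y=\bv_n(1)\). We have \(\delta(1,u_{n+1})=\gamma\rho\bv_{n+1}\) and \(\delta(u_{n+1},1)=0\). The symmetry \([x][y]\cong[y][x]\) differs from the shuffle by the exchange of the two copies of \(\bv_n\), which is the loop \(\kappa(\bv_n,\bv_n)\). Thus
\[
\kappa(x,y)=\gamma\rho\bv_{n+1}+\kappa(\bv_n,\bv_n)u_{n+1}\quad\text{in }\pi_\ast B_n.
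\]
The left side comes from \(R\), so it is killed by \(\partial_m\). Using Lemma~\ref{lem:null}, we get
\[
\rho\bv_{n+1}\,\partial_m\gamma=\kappa(\bv_n,\bv_n)\rho^{m+1}\bv_{n+1}=\rho^{m+2}\bv_{n+1}^2\neq0.
\]
The coefficient of \(\rho^1\) in this equation shows that the reduction of \(\partial_m\gamma\) modulo \(\rho\) is divisible by \(2\). By Lemma~\ref{lem:top}, \(\rho\gamma=a\rho u_{n+1}\), and the equation forces \(a\) to be odd.

Returning to general \(x\) and \(y\), we apply \eqref{eq:dtau}. The image of \(\partial_{2m}(y')\) in \(\pi_\ast B_n\) is \(\rho\bv_{n+1}u_{n+1}^{-1}y'\) if the exponent of \(\tau\) in \(y\) is an odd multiple of \(2^{n+1}\). Otherwise it is divisible by \(\rho^m\), and so it is zero. Hence \(\delta(x',y')=c(x,y)\).
\end{proof}

We now replace \(s(p)\) by \(0\) for each null monomial \(p\), composing \(\mu_{x,y}\) with \(\epsilon_{xy}\) whenever \(xy\) is null.

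\begin{proposition}\label{prop:assoc}
For non-null monomials \(x\), \(y\), \(z\), we have
\[
\mu_{xy,z}\circ\big(\mu_{x,y}\,s(z)\big)-\mu_{x,yz}\circ\big(s(x)\,\mu_{y,z}\big)=\theta(x,y,z).
\]
\end{proposition}
\begin{proof}
We first compute the difference before the replacement. The powers of \(\rho\) factor out. Both paths move two of the factors inside the \(T_n\) of the first factor of least height. If that factor is \(y\), both paths apply \(g_x\) and \(g_z\), so they agree. If it is \(x\), one applies \(g_yg_z\) and the other applies \(g_{yz}\mu_{y,z}\). By Lemma~\ref{lem:c}, they differ by \(T_n(x'c(y,z))=x\,c(y,z)\). If it is \(z\), they differ in the same way by \(c(x,y)z\). Since \(c\) vanishes on pairs of unequal heights, these are the first two terms of \(\theta\).

Up to composing both paths with \(\epsilon_{xyz}\), the replacement changes the first path only if \(xy\) is null, and the second only if \(yz\) is null. By Lemma~\ref{lem:null}, the changes are the last two terms of \(\theta\).
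\end{proof}

\subsection{From monomials to matrices}
To add representatives, we need the fundamental groupoid of the \(2\)-complete sphere in degree zero. Take the standard finite ordered sets, with concatenation and lexicographic product, and replace each bijection by its sign. The additive symmetry, the multiplicative symmetry and the one non-trivial distributivity constraint then have parities \(ab\), \(\binom a2\binom b2\) and \(\binom a2bc\). These formulas make sense for \(a,b,c\in\Z_2\), and the coherence axioms persist by continuity. We obtain a commutative ring spectrum with \(\pi_0=\Z_2\), with \(\pi_1=\Z/2\) generated by \(\eta\), and with no other homotopy. Its unit map identifies it with the \(1\)-truncation of the \(2\)-complete sphere. So a loop which rearranges sums and products of coefficients is \(\eta\) times the parity of a permutation, extended continuously to \(\Z_2\).

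\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a matrix \(X\) over \(\Lambda\), form \(s(X)\) by applying \(s\) to each monomial. Define \(\mu_{X,Y}\colon s(X)s(Y)\to s(XY)\) by expanding, applying \(\mu\), and collecting the copies of each monomial in the order of their first factors, then of their second factors.

In \((XY)Z\), the terms with a given product are ordered first by \((k,xy)\) and then by the position of \(x\). In \(X(YZ)\), they are ordered first by the position of \(x\) and then by \((k,xy)\). Ties are broken in the same way in both. So \(\iota\) counts the inversions between these orders, and by Proposition~\ref{prop:assoc} the associativity defect of \(\mu\) on matrices is
\[
\Theta=\theta+\eta\iota.
\]
Since \(\eta\) kills the monomials of height zero, we may replace \(\xi\) by \(2\) in any multiple of \(\eta\). By Lemma~\ref{lem:null}, the path \(\mu_{X,\xi}\) then differs from the composite of the symmetry with \(\mu_{\xi,X}\) by
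\[
\Phi(X)=\phi(X)+\eta\tbinom X2.
\]

Choose a null-homotopy of \(s(\xi)\). For any matrix \(W\), it gives a path
\[
\lambda_W\colon s(\xi W)\xrightarrow{\mu^{-1}}s(\xi)s(W)\to0.
\]
Reassociating \((\xi U)Z\) gives
\[
\lambda_U\,s(Z)-\lambda_{UZ}\,\mu_{\xi U,Z}=-\Theta(\xi,U,Z).
\]
Passing from \(X(\xi V)\) to \((X\xi)V\), then to \((\xi X)V\), and then to \(\xi(XV)\) gives
\[
s(X)\,\lambda_V-\lambda_{XV}\,\mu_{X,\xi V}=\Theta(X,\xi,V)+\Phi(X)V-\Theta(\xi,X,V).
\]
We have \(UZ=XV\), since \(\xi\) is not a zero divisor. Hence the null-homotopies \(\lambda_U\mu_{X,Y}\) and \(\lambda_V\mu_{Y,Z}\) give the element
\[
\Theta(X,Y,Z)-\Theta(\xi,U,Z)-\Theta(X,\xi,V)+\Theta(\xi,X,V)+\Phi(X)V
\]
of the bracket. As \(\theta\) vanishes when one of its arguments is \(1\), the terms involving \(\theta\) and \(\phi\) are those in the statement.

It remains to simplify the multiples of \(\eta\). We have \(\iota(X,2,V)=0\). Each coefficient of \(UZ\) is a sum of products \(ab\) of coefficients of \(U\) and \(Z\), and the corresponding coefficient of \(\iota(2,U,Z)\) is the second elementary symmetric function of these products. Since \(\binom{ab}2\equiv\binom a2b+a\binom b2\) modulo \(2\), we get
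\[
\iota(2,U,Z)\equiv\tbinom{UZ}2+\tbinom U2Z+U\tbinom Z2\pmod 2,
\]
and likewise for \(\iota(2,X,V)\). Therefore
\[
\iota(2,U,Z)+\iota(2,X,V)+\tbinom X2V\equiv U\tbinom Z2+\tbinom U2Z+X\tbinom V2\pmod2.
\]
After multiplication by \(\eta\), the last two terms lie in the indeterminacy.
\end{proof}

Every homogeneous element of \(R\) is a combination of non-null monomials with unit coefficients, no two of which differ by a power of \(\bv_0\). We call this its \emph{reduced} lift to \(\Lambda\).

\begin{corollary}\label{cor:elements}
Let \(x,y,z\) be homogeneous classes with \(xy=0\) and \(yz=0\). Using reduced lifts, we have \(\theta(x,y,z)\in\langle x,y,z\rangle\), and only the two terms of \(\theta\) involving \(\ast\) contribute.
\end{corollary}
\begin{proof}
Suppose that a monomial of \(x\) and a monomial of \(y\) have a non-null product, of height \(h\). Both monomials survive, without cancellation, in the images of \(x\) and \(y\) under
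\[
A\to(L/I_h)[\tau^{\pm1},\rho]/(\rho^{m_h}),
\]
where there is no truncation if \(h=\infty\). So the \(\rho\)-adic orders of these images add up to less than \(m_h\). As \(L/I_h\) is a domain, this contradicts \(xy=0\).

Thus all such products are null, and the same holds for \(y\) and \(z\). It follows that \(U\), \(V\), \(\iota\) and the terms involving \(c\) all vanish.
\end{proof}

\begin{remark}
The Hopf map \(\nu\) has image \(\rho^3\bv_2\) \cite{LSWX}. The formula gives \(\theta(\eta,\nu,\eta)=\rho^6\bv_2^2\), in agreement with Toda's relation \(\langle\eta,\nu,\eta\rangle=\nu^2\).
\end{remark}

\begin{corollary}
For \(1\leq i<n\), the bracket
\[
\left\langle
\begin{pmatrix}\bv_i&-\bv_n\end{pmatrix},
\begin{pmatrix}\bv_n&-\bv_n(1)\\ \bv_i&-\bv_i(2^{n-i})\end{pmatrix},
\begin{pmatrix}\bv_n(1)\\ \bv_n\end{pmatrix}\right\rangle
\]
contains \(\rho\,\bv_{n+1}\bv_i(2^{n-i})\) and does not contain zero.
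\end{corollary}
\begin{proof}
Here \(U=V=0\), and the only non-zero term of \(\theta\) is
\[
\bv_i\,c\big(\bv_n,\bv_n(1)\big)=\rho\tau^{2^{n+1}}\bv_i\bv_{n+1}.
\]
The term \(\eta\iota\) is a multiple of \(\bv_n\), so it lies in the indeterminacy. The indeterminacy is spanned by monomial multiples of \(\bv_i\), \(\bv_n\) and \(\bv_n(1)\). The displayed monomial is not null, and it is not among these, because \(\rho\tau^{2^{n+1}}\bv_{n+1}\) is not a monomial.
\end{proof}

\section{Application to quotients}
Let \(E\) be \(\MGL\) or \(\MUR\). For a set \(S\) of non-negative integers, let \(E_S\) be the smash product over \(E\) of the cofibers \(E/\bv_i\) with \(i\in S\). We call \(i\) a \emph{digit} of an integer if \(2^i\) occurs in its \(2\)-adic expansion. In this section, \(k\) ranges over the positive integers for \(\MGL\) and over the non-zero integers for \(\MUR\).

\begin{theorem}\label{thm:quotients}
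The \(\pi_{\ast,\ast}E\)-module \(\pi_{\ast,\ast}E_S\) is generated by classes \(y_a\in\pi_{(0,-a)}E_S\), where \(a\geq0\) has all of its digits in \(S\). A complete set of relations is
\begin{equation}\label{eq:rel}
\bv_iy_a=0,\qquad \rho^{m(k)-q}\bv(k)\,y_{a+2^i}=\rho^{m(k+2^i)-q}\bv(k+2^i)\,y_a,
\end{equation}
where \(i\in S\) is not a digit of \(a\), and \(q=\min(m(k),m_i)\).
\end{theorem}
\begin{proof}
In \(E/\bv_i\), let \(y_0\) be the bottom cell, and let \(y_{2^i}\) be the coextension of \(\rho^{m_i}\) given by the null-homotopy supplied by \(\bv_i\). With a suitable sign for \(y_{2^i}\), the class \(\rho^{m(k)-q}\bv(k)y_{2^i}\) is \(y_0\) times the null-homotopy supplied by \(\bv_i\) minus the one supplied by \(\bv(k)\). So Proposition~\ref{prop:D} gives \eqref{eq:rel} in \(E/\bv_i\). When \(m(k)>m_i\) it does so up to sign, which suffices, as the left side is then killed by \(2\). For general \(S\), let \(y_a\) be the external product of the \(y_{2^i}\) over the digits of \(a\). Then \eqref{eq:rel} holds.

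By passing to colimits, it is enough to prove the rest for finite \(S\). Call a symbol \(\rho^e\tau^fw\) \emph{\(S\)-normal} if the word \(w\) involves no \(\bv_j\) with \(j\in S\), if \(e<m_h\) for \(h=h(w)\), and if all digits \(j\leq h\) of \(f\) lie in \(S\). For \(\MGL\), we also ask that \(f\geq0\). The symbol stands for the class \((\rho^e\tau^{f-a}w)y_a\), where \(a\) is the sum of the \(2^j\) over these digits. Along with the theorem, we prove the following claim.
\begin{quote}
If \(0\notin S\), then \(\pi_{\ast,\ast}E_S\) is generated over \(\Z_2\) by the \(S\)-normal symbols \(z\), subject only to \(2z=\bv_0z\) for \(e=0\) and \(2z=0\) for \(e>0\).
\end{quote}
For empty \(S\), this is Theorem~\ref{thm:ring}. Otherwise, let \(i\) be the least element of \(S\), let \(S'=S\setminus\{i\}\), and assume both statements for \(Q=\pi_{\ast,\ast}E_{S'}\).

Since \(i\) is smaller than every element of \(S'\), the relations give \(\bv(k)y_a=\bv(k+a)y_0\) in \(Q\) whenever \(\nu_2(k)\leq i\). So \(\bv_i\), like \(\rho\), acts on \(S'\)-normal symbols by formal multiplication, the result being zero exactly when it has \(e\geq m_h\). By the claim, the kernel of \(\bv_i\) on \(Q\) is \(\rho^{m_i}Q\), and the kernel of \(\rho^{m_i}\) is \(JQ\), where \(J\) is the ideal generated by the classes \(\rho^{m(k)-q}\bv(k)\). The cofiber sequence for \(\bv_i\) therefore gives an exact sequence
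\begin{equation}\label{eq:ses}
0\to Q/\bv_iQ\to\pi_{\ast,\ast}E_S\to Q/JQ\to0,
\end{equation}
in which \(y_{a+2^i}\) maps to \(y_a\). The module presented in the theorem receives a map from \(Q/\bv_iQ\), and by \eqref{eq:rel} the cokernel is \(Q/JQ\). Comparing with \eqref{eq:ses} shows that this module is \(\pi_{\ast,\ast}E_S\).

It remains to prove the claim for \(S\) when \(i>0\). The stated relations hold by \eqref{eq:rel}. The \(S\)-normal symbols are of three kinds.
\begin{enumerate}
\item Those for which \(h<i\), or \(i\) is not a digit of \(f\). These are the \(S'\)-normal symbols not involving \(\bv_i\).
\item Those for which \(i<h<\infty\), \(i\) is a digit of \(f\), and \(e\geq m_h-m_i\).
\item Those for which \(i<h\), \(i\) is a digit of \(f\), and \(e<m_h-m_i\). These map to an \(\F_2\)-basis of \(Q/JQ\).
\end{enumerate}
The group \(Q/\bv_iQ\) is the direct sum of the group presented by the symbols of the first kind and an \(\F_2\)-vector space. A basis for the latter consists of the \(S'\)-normal symbols \(\rho^e\tau^f\bv_iw\) for which \(\tau^fw\) is not \(S'\)-normal. For such a symbol, \(e<m_i\) and \(2^{i+1}\) divides \(f\), and the least digit \(n\) of \(f\) outside \(S'\) satisfies \(i<n\leq h(w)\). Write \(f=k+a\) with \(\nu_2(k)=n\) and \(0\leq a<2^n\). By \eqref{eq:rel},
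\[
\rho^e\tau^f\bv_iw\,y_0=\rho^e\bv(k+2^i)w\,y_a=\rho^{e+m_n-m_i}\bv(k)w\,y_{a+2^i}.
\]
This matches the basis bijectively with the symbols of the second kind. The claim now follows from \eqref{eq:ses}.
\end{proof}

The relations do not involve the \(\bar r_j\), so these form a regular sequence on \(\pi_{\ast,\ast}E_S\). Killing any set of them therefore takes the corresponding quotient of the module, and inverting a class localizes it. The theorem thus covers the motivic and Real forms of \(P(n)\), \(B(n)\), \(BP\langle n\rangle\), and the integral and mod \(2\) Morava \(K\)-theories.

\begin{corollary}
Let \(k,\ell>0\) with \(m(k)\leq m(\ell)\), and let \(a,b\geq0\) have their digits in \(S\). If \(k+a=\ell+b\), then
\[
\bv(k)\,y_a=\rho^{m(\ell)-m(k)}\bv(\ell)\,y_b\quad\text{in }\pi_{\ast,\ast}E_S.
\]
\end{corollary}
\begin{proof}
The integers \(a\) and \(b\) have the same digits below \(\nu_2(k)\). By \eqref{eq:rel}, a class \(\rho^{m(k')-m(k)}\bv(k')y_{a'}\) is unchanged when we subtract \(2^i\) from \(a'\) and add it to \(k'\), for a digit \(i\geq\nu_2(k)\) of \(a'\). Doing this for all such digits takes both sides to the same class.
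\end{proof}

When \(S\) is the complement of \(\{n\}\) and \(\ell=2^n\), this recovers the exotic multiplications in the Morava \(K\)-theories found in \cite{BHSZ}.

\end{document}
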